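\documentclass[oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sh}[1]{\mathcal{#1}}

\begin{document}

\title{Classifying \'etale algebras with generators by norm and trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
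 We give a short proof of the theorem of A.~K.~Shukla and B.~Williams that, over any base ring, the scheme
 $B(r;\A^n)$ represents the functor of degree-$n$ \'etale algebras with $r$ generating sections. The classifying map
 is written down globally, as the norm map. It records the traces of all monomials in the generators, and these
 traces determine the algebra. The proof uses no descent, torsors or henselian rings, and no generators for a ring of
 invariants.
\end{abstract}

\maketitle

\section{Introduction}

A degree-$n$ \'etale algebra with one chosen generator is determined by the characteristic polynomial of that
generator. Such pairs are therefore parametrized by monic polynomials of invertible discriminant, that is, by
unordered $n$-tuples of distinct points of the affine line.

With $r$ generators, the line is replaced by $\A^r$. Let $U(r;\A^n)$ be the scheme of ordered $n$-tuples of distinct
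points of $\A^r$ over a ring $k$, and let $B(r;\A^n)$ be its quotient by the symmetric group $S_n$. The main theorem of
A.~K.~Shukla and B.~Williams, \cite[Theorem 3.13]{SW}, states that pulling back a canonical algebra on $B(r;\A^n)$
identifies maps $X \to B(r;\A^n)$ with isomorphism classes of degree-$n$ \'etale algebras on $X$ with $r$ generating
sections. We reprove it as Theorem \ref{th:main}, with no restriction on $k$ or on the $k$-scheme $X$.

In Section \ref{sec:etale} we observe that an \'etale algebra with generators is determined by the traces of the
monomials in those generators. In Section \ref{sec:class} we construct the canonical algebra and the norm map, which
sends an algebra with generators to an unordered $n$-tuple of points. The norm map is left inverse to pulling back, by
a calculation in the trivial algebra. It is injective, because it records the traces. An injective left inverse is an
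inverse, so this proves the theorem.

The proof in \cite{SW} shows by descent that the functor is an \'etale sheaf, shows that
$U(r;\A^n) \to B(r;\A^n)$ is a torsor, determines the automorphisms of the trivial algebra, and then compares the two
sheaves on strictly henselian rings. Over a field, U.~First, Z.~Reichstein and B.~Williams \cite[Section 4]{FRW} treat
forms of any finite-dimensional algebra, starting from the equivalence between forms and torsors. We need none of these
results, nor the fact that \'etale algebras are \'etale-locally trivial.

The closest earlier work is that of D.~Rydh and R.~Skjelnes \cite[Sections 1--4]{RS}. It predates \cite{SW}, and gives
a descent-free proof of representability in the language of \'etale families of closed subschemes. They work on the
affine charts that we use in Proposition \ref{pr:canonical}. They prove that the ring of invariants on each chart is
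generated by power sums and the inverse of a discriminant, compute the corresponding rings of tensors for a free
algebra, deduce a universal property of each chart, and glue the resulting maps. Their classifying map sends power sums
to traces, and they use this to show that \emph{the algebra determines the map}, which is why they need generators for
the invariants. We use the same identity to show that \emph{the map determines the algebra}, which needs only the
nondegeneracy of the trace form. The generation theorem, the local universal property and the gluing then drop out.

Our contribution is this arrangement of the argument; the ingredients are known. The norm map is due to Grothendieck and
Deligne \cite[6.3]{Deligne}; see also \cite{Ferrand}. Its relation to the trace, Lemma \ref{lem:norm}(1), can be found in
\cite[Section 1]{ES}. Recovering an ideal as the radical of a trace form is a classical device, and Rydh
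\cite[Section 2]{Rydh} similarly recovers a subscheme from the kernel of a norm. Everything we use is proved below,
except for the two textbook facts (E) and (Q).

\subsection{Notation and standard facts}
\begin{itemize}
\item Rings and algebras are commutative and have a unit. We fix a ring $k$ and integers $n \ge 2$ and $r \ge 1$.
 Schemes and their morphisms are over $k$.
\item $P$ is the polynomial ring $k[z_1, \dots, z_r]$.
\item $\Tr(b)$ is the trace of multiplication by $b$ in a locally free algebra of finite rank.
\item[(E)] An $\sh O_X$-algebra that is locally free of rank $n$ is \'etale if and only if each point of $X$ is the
 image of a morphism $\Spec K \to X$, with $K$ a field, along which the algebra pulls back to $K^n$. This is the
 fibrewise criterion for \'etaleness, \cite[Corollaire 17.6.2]{EGA}. Such an algebra is said to have \textit{degree $n$}.
\item[(Q)] If a finite group $G$ acts on a ring $T$, then $\pi: \Spec T \to \Spec T^G$ identifies its target with the
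 topological orbit space, equipped with the sheaf of invariant functions. Hence an invariant open subscheme $W$ has
 open image, and $W \to \pi(W)$ is the quotient $W/G$ in the category of schemes, \cite[Expos\'e V, \S 1]{SGA1}.
\end{itemize}

\section{\'Etale algebras and their traces} \label{sec:etale}

\begin{definition}
 An $r$-tuple $a = (a_1, \dots, a_r)$ of global sections of a quasi-coherent $\sh O_X$-algebra $\sh A$
 \textit{generates} $\sh A$ if the evaluation map
 \begin{equation} \label{eq:eval}
  \sh O_X[z_1, \dots, z_r] \to \sh A, \qquad z_l \mapsto a_l,
 \end{equation}
 is surjective. Let $\sh F(r;\A^n)(X)$, or $\sh F(X)$ for short, be the set of isomorphism classes of pairs
 $(\sh A, a)$ in which $\sh A$ is \'etale of degree $n$ and $a$ generates $\sh A$. Isomorphisms are required to respect
 the tuples. Pullback makes $\sh F$ a contravariant functor.
\end{definition}

\begin{lemma} \label{lem:trace}
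 An element $(\sh A, a)$ of $\sh F(X)$ is determined by the functions $\Tr(f(a)) \in \Gamma(X, \sh O_X)$, for $f \in P$.
\end{lemma}
\begin{proof}
 The form $(b, b') \mapsto \Tr(bb')$ on $K^n$ has an orthonormal basis. By (E), the determinant of the same form on
 $\sh A$, in any local basis, vanishes at no point and so is a unit. Therefore the form is nondegenerate on $\sh A$.

 The sections $f(a)$ span $\sh A$. A local section $\sum_m c_m m$ of $\sh O_X[z_1, \dots, z_r]$, where $m$ runs over
 monomials, consequently lies in the kernel of \eqref{eq:eval} if and only if
 \[ \sum_m c_m \Tr\big((mf)(a)\big) = 0 \quad \text{for all } f \in P. \]
 So the traces determine the kernel, and the kernel determines $(\sh A, a)$ up to isomorphism.
\end{proof}

\section{The classifying space} \label{sec:class}

\subsection{Construction of the space and its canonical algebra}

\begin{notation}
 Let $V = (\A^n)^r = \Spec T$, where $T = k[x_{li} : 1 \le l \le r,\ 1 \le i \le n]$. We group the coordinates in two
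 ways:
 \[ \vec x_l = (x_{l1}, \dots, x_{ln}), \qquad p_i = (x_{1i}, \dots, x_{ri}). \]
 Thus a map $X \to V$ may be read as $r$ sections of the trivial algebra $\sh O_X^n$, or as $n$ points of $\A^r(X)$.
 The group $S_n$ permutes the coordinates of $\A^n$, and acts diagonally on $V$. Put $Y = \Spec T^{S_n}$, and let
 $\pi: V \to Y$ be the quotient map. We also write $\pi$ for its restrictions.

 Let $U = U(r;\A^n)$ be the complement in $V$ of the loci $p_i = p_j$, for $i \neq j$. By (Q), the quotient
 $B = B(r;\A^n) = U/S_n$ is the open subscheme $\pi(U)$ of $Y$.
\end{notation}

\begin{construction}
 Let $\sh E \subseteq \pi_* \sh O_U^n$ be the $\sh O_B$-subalgebra whose sections over an open $W \subseteq B$ are the
 $S_n$-equivariant maps $\pi^{-1}(W) \to \A^n$. The projections $\vec x_1, \dots, \vec x_r$ are equivariant, so they
 define a tuple $t = (t_1, \dots, t_r)$ of global sections of $\sh E$.
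\end{construction}

\begin{proposition} \label{pr:canonical}
 The pair $(\sh E, t)$ belongs to $\sh F(B)$, and its pullback to $U$ is $(\sh O_U^n, \vec x_1, \dots, \vec x_r)$.
\end{proposition}
\begin{proof}
 Given monomials $m_1, \dots, m_n \in P$, form the matrix $M = (m_j(p_i))_{i,j}$ over $T$. Permutations change
 $\det M$ only by a sign, so the locus $U_M \subseteq V$ where $M$ is invertible is an invariant affine open. It lies in
 $U$, since two rows of $M$ agree where $p_i = p_j$. Conversely, at a point of $U$ with residue field $K$, evaluation
 at the $p_i$ maps $K[z_1, \dots, z_r]$ onto $K^n$ by the Chinese remainder theorem, so some $n$ monomials map to a
 basis. Hence the $U_M$ cover $U$, and the opens $B_M = \pi(U_M)$ cover $B$.

 A map from an invariant open of $U_M$ to $\A^n$ can be written uniquely as $Mc$, where $c$ is a column of functions.
 The columns $m_j(t)$ of $M$ are equivariant, so $Mc$ is equivariant if and only if the entries of $c$ are invariant.
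 Thus $m_1(t), \dots, m_n(t)$ is a basis of $\sh E$ over $B_M$, as well as of $\sh O_U^n$ over $U_M$. It follows that
 $\sh E$ is locally free of rank $n$, that $t$ generates it, and that $\pi^* \sh E \to \sh O_U^n$ is an isomorphism.
 Since $U \to B$ is surjective, $\sh E$ is \'etale by (E).
\end{proof}

\begin{remark}
 In \cite{SW}, the canonical algebra is described as the sheaf of sections of $(U \times \A^n)/S_n \to B$, with
 operations induced from $\A^n$ and generators induced from the $\vec x_l$. This is the same pair. Indeed, the
 substitution $(u, c) \mapsto (u, M(u)c)$ on $U_M \times \A^n$ carries the action on the first factor alone to the
 diagonal action. It therefore identifies $(U_M \times \A^n)/S_n$ with $B_M \times \A^n$, and the section induced by an
 equivariant map $Mc$ with $c$.
\end{remark}

\subsection{The norm map}

\begin{construction} \label{con:norm}
 Let $\sh A$ be an $\sh O_X$-algebra that is locally free of rank $n$, and let $a$ be an $r$-tuple of global sections.
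 Consider the operator $\Alt = \sum_{\sigma \in S_n} \sgn(\sigma)\, \sigma$ on $\sh A^{\otimes n}$. In terms of a local
 basis $e_1, \dots, e_n$ of $\sh A$, it kills each basis tensor having a repeated factor, because the terms cancel in
 pairs. It sends every other basis tensor to $\pm\omega$, where
 \[ \omega = \sum_{\sigma \in S_n} \sgn(\sigma)\, e_{\sigma(1)} \otimes \dots \otimes e_{\sigma(n)}. \]
 The coefficient of $e = e_1 \otimes \dots \otimes e_n$ in $\omega$ is $1$, so the image of $\Alt$ is a line bundle
 $\sh L$ with local basis $\omega$.

 For a section $b$ of $\sh A$, let $b^{(i)} = 1 \otimes \dots \otimes b \otimes \dots \otimes 1$, with $b$ in position
 $i$. Substituting $a_l^{(i)}$ for $x_{li}$ in an invariant polynomial $s \in T^{S_n}$ gives a symmetric tensor $s[a]$.
 Multiplication by a symmetric tensor commutes with $\Alt$, and so preserves $\sh L$. We obtain a homomorphism of
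 $k$-algebras
 \[ N : T^{S_n} \to \End(\sh L) = \Gamma(X, \sh O_X), \]
 or equivalently a morphism $\nu(\sh A, a) : X \to Y$, the \textit{norm map}. Locally,
 \begin{equation} \label{eq:coeff}
  N(s) = \text{the coefficient of $e$ in } s[a]\,\omega.
 \end{equation}
 This formula shows that $\nu(\sh A, a)$ depends only on the isomorphism class of the pair, and that it is natural:
 $\nu(\phi^*(\sh A, a)) = \nu(\sh A, a) \circ \phi$ for every $\phi: X' \to X$.
\end{construction}

\begin{lemma} \label{lem:norm}
 In Construction \ref{con:norm}, the following hold.
 \begin{enumerate}
 \item For $f \in P$, we have $N\big(f(p_1) + \dots + f(p_n)\big) = \Tr(f(a))$.
 \item If $\sh A = \sh O_X^n$, and $u : X \to V$ is the map given by $a$, then $\nu(\sh A, a) = \pi \circ u$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Both parts are read off from \eqref{eq:coeff}.

 (1) Here $s[a] = \sum_i f(a)^{(i)}$. Multiplication by $f(a)^{(i)}$ alters only the $i$-th factor, and a permutation
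 that fixes every $j \neq i$ is the identity. So only the term $e$ of $\omega$ contributes to the coefficient of $e$ in
 $f(a)^{(i)} \omega$. Its contribution is the $i$-th diagonal entry of multiplication by $f(a)$.

 (2) Take $e_1, \dots, e_n$ to be the standard basis. Extracting the coefficient of $e$ is then the algebra
 homomorphism $b_1 \otimes \dots \otimes b_n \mapsto \prod_i \pr_i(b_i)$. It sends $\omega$ to $1$ and $a_l^{(i)}$ to
 $u^* x_{li}$. Hence $N(s) = u^* s$.
\end{proof}

\subsection{Representability}

\begin{theorem} \label{th:main}
 For every $k$-scheme $X$, the map
 \[ \beta : B(r;\A^n)(X) \to \sh F(r;\A^n)(X), \qquad \phi \mapsto \phi^*(\sh E, t), \]
 is bijective. Its inverse is $\nu$.
\end{theorem}
\begin{proof}
 First, $\nu$ maps $\sh F(X)$ into $B(X)$. Since $B$ is open in $Y$, this may be checked at each point of $X$. By (E)
 and naturality, we may then assume that $X = \Spec K$ and $\sh A = K^n$. For $i \neq j$, the generators cannot all lie
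 in the proper subalgebra of $K^n$ where the $i$-th and $j$-th coordinates agree. So they define a point $u \in U(K)$,
 and $\nu(\sh A, a) = \pi \circ u$ lies in $B(K)$ by Lemma \ref{lem:norm}(2).

 Second, $\nu \circ \beta = \id$. By naturality, Proposition \ref{pr:canonical} and Lemma \ref{lem:norm}(2),
 \[ \nu(\sh E, t) \circ \pi = \nu(\sh O_U^n, \vec x_1, \dots, \vec x_r) = \pi \]
 as maps $U \to B$. The universal property of the quotient gives $\nu(\sh E, t) = \id_B$, and so
 $\nu(\phi^*(\sh E, t)) = \phi$ for all $\phi$.

 Third, $\nu$ is injective on $\sh F(X)$. The map $\nu(\sh A, a)$ determines the traces $\Tr(f(a))$ by Lemma
 \ref{lem:norm}(1), and these determine $(\sh A, a)$ by Lemma \ref{lem:trace}.

 Cancelling the injective map $\nu$ from $\nu \circ \beta \circ \nu = \nu$ gives $\beta \circ \nu = \id$.
\end{proof}

\begin{example}
 Take $r = 1$, $n = 2$ and $A = R[z]/(z^2 - c_1 z + c_0)$, where $R$ is any $k$-algebra. The basis $1, z$ gives
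 $\omega = 1 \otimes z - z \otimes 1$, and
 \[ (z \otimes 1 + 1 \otimes z)\, \omega = c_1 \omega, \qquad (z \otimes z)\, \omega = c_0 \omega. \]
 So $N(x_{11} + x_{12}) = c_1$ and $N(x_{11} x_{12}) = c_0$. The norm map returns the characteristic polynomial of the
 generator, whether or not $2$ is invertible in $R$.
\end{example}

\begin{remark}
 The results of \cite[Section 3]{RS} allow any affine ambient scheme, and so does the argument above. Let $P$ be an
 arbitrary $k$-algebra, take $T = P^{\otimes n}$, replace \eqref{eq:eval} by a surjection
 $\sh O_X \otimes_k P \to \sh A$, and use arbitrary elements of $P$ in place of monomials. The same proof shows that the
 complement of the diagonals in $(\Spec P)^n$, divided by $S_n$, represents the functor of closed subschemes of
 $X \times \Spec P$ that are finite \'etale of degree $n$ over $X$.
\end{remark}

\end{document}
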